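\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ct}{\mathcal T}
\newcommand{\cost}{\mathcal F^-}
\newcommand{\rev}{\mathcal F^+}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\ALG}{\mathtt{ALG}}
\newcommand{\MUB}{\mathtt{MUB}}
\DeclareMathOperator{\len}{len}

\title{Bisect and Count:\\ A Short Analysis of Hierarchical Clustering\\
via Max-Uncut Bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hierarchical Clustering arranges data in a tree, and the Moseley--Wang
objective rewards trees that keep similar points together for long. Ahmadian
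et al.\ turned a $\rho$-approximation for \textsc{Max-Uncut Bisection} into a
$\frac{4\rho}{3(2\rho+1)}-o(1)$ approximation for this objective, which is
$.4246$ at $\rho=0.8776$. Alon, Azar and Vainstein then obtained $2\rho/3$ by
randomly reordering an optimal tree and cutting it at random.

We prove the theorem of Ahmadian et al.\ without probability, case analysis
or calculus. In the form that their argument establishes, it needs no
reordering at all: write the leaves of an optimal tree around a circle and
add up the $n$ half-circle cuts. One further identity gives the theorem as
literally stated, together with the ratio $2\rho/3$, for every $\rho\ge1/2$.
We also show that the literal statement holds for no smaller $\rho$.
\end{abstract}

\section{Introduction}

Hierarchical Clustering (HC) describes a dataset by a rooted tree. Each data
point is a leaf, and the leaves below a node form a cluster, so one tree
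records coarse and fine groupings together. Heuristics such as
\textsc{Average-Linkage} long predate the objective by which such trees are
now commonly compared.

\begin{definition}[HC cost~\cite{D16}]
Let $w_{ij}\ge0$ be the similarities of $n$ points, and let $\ct(i,j)$ be the
smallest cluster of a tree $\ct$ that contains both $i$ and $j$. The cost of
$\ct$ is
\[
\cost(\ct)=\sum_{i<j}w_{ij}\,|\ct(i,j)|.
\]
\end{definition}

Moseley and Wang~\cite{MW17} studied the complementary maximization problem
(Definition~\ref{def:MW}) and showed that \textsc{Average-Linkage} has ratio
$1/3$. Charikar, Chatziafratis and Niazadeh~\cite{CCN19} reached $.3363$.
Ahmadian et al.~\cite{ACE19} proposed to make the top split with a
$\rho$-approximation for \textsc{Max-Uncut Bisection} and to finish each half
with \textsc{Average-Linkage}. Their main theorem gives the ratio
$\xi(\rho)-o(1)$, where
\[
\xi(\rho)=\frac{4\rho}{3(2\rho+1)},\qquad \xi(0.8776)>.4246 .
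\]
Their proof divides an optimal tree into three sets, splits one of them with
carefully tuned probabilities, and optimizes over the sizes of the sets.

The simplest earlier proof we know is that of Alon, Azar and
Vainstein~\cite{AAV20}, which gives $2\rho/3$, or $.585$ at $\rho=0.8776$. It
has two stages. The first swaps the children of every node of an optimal tree
at random, computes the expected rank of a leaf and from it the expected
distance between two leaves, and extracts a good ordering. The second cuts
this ordering along a random interval of $n/2$ leaves.

\medskip
\noindent{\bf Contributions:}
The theorem of~\cite{ACE19} has two readings. It is stated for the bisection
algorithm alone. Its proof also uses the value of \textsc{Average-Linkage} on
the whole input, and so concerns the better of two trees; this is how
\cite{AAV20} describes it. We prove both readings.

For the better of the two trees, we show that the first stage of~\cite{AAV20}
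can be deleted. An arbitrary drawing of the optimal tree already gives
\[
\OPT\le \tfrac n2\,(W+\MUB),
\]
where $W$ is the total weight and $\MUB$ is the optimum of \textsc{Max-Uncut
Bisection}. Each of the two trees pays for one term, and the resulting
constant is exactly $\xi(\rho)$, for every $\rho$.

For the bisection algorithm alone, we keep the two-stage plan of~\cite{AAV20}
but replace the random swaps and both expectations by one identity. If $i$ is
in a list $A$ and $j$ is in a list $B$, then their distances in the
concatenations $AB$ and $BA$ add up to $|A|+|B|$. This proves the theorem for
all $\rho\ge1/2$, and an example shows that it fails for every $\rho<1/2$.

The ratios themselves are not new. Table~\ref{tab:proofs} compares the proofs.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l||l|l|c|}
\hline
Proof & Work done on the optimal tree & Bisections considered & Ratio\\
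\hline\hline
\cite{ACE19} & three sets, optimized over their sizes & tuned random split
 & $\xi(\rho)$\\ \hline
\cite{AAV20} & random swaps, expected ranks and distances & random interval
 & $2\rho/3$\\ \hline
Theorem~\ref{thm:main}(a) & {\bf none} & $n$ arcs & $\xi(\rho)$\\ \hline
Theorem~\ref{thm:main}(b) & {\bf better of $AB$ and $BA$} & $n$ arcs
 & $2\rho/3$\\ \hline
\end{tabular}
\caption{What each proof uses. Ratios are given up to $o(1)$.}
\label{tab:proofs}
\end{table}

\noindent{\bf Further Related Work:}
Cutting an ordering along intervals is the idea of~\cite{AAV20}, and our
Lemma~\ref{lem:arcs} is their Lemma~3.4 written as a count. The statement of
our Lemma~\ref{lem:concat} is their Lemma~3.3, and only the proof differs.
They also remark, without details, that conditional expectations derandomize
their construction. Charikar and Chatziafratis~\cite{CC17} observed, in a
hardness proof, that distances in a leaf order are bounded by cluster sizes.
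The freedom to concatenate two subtrees in either order was studied for linear
arrangement problems by Bar-Yehuda, Even, Feldman and Naor~\cite{BEFN01}. Our
example is built from the grid that~\cite{CCN19} uses against
\textsc{Average-Linkage}.

\medskip
\noindent{\bf Organization:}
Section~\ref{sec:prelim} fixes notation and describes the algorithms.
Section~\ref{sec:main} contains the whole proof. Section~\ref{sec:limits}
gives the example, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

The input is a set $V$ of $n\ge3$ points with symmetric similarities
$w_{ij}\ge0$. We write $w(S)$ for the weight of the pairs inside $S$, and
$w(A,B)$ for the weight of the pairs between disjoint sets $A$ and $B$. Put
$W=w(V)$.

\begin{definition}[HC value~\cite{MW17}]\label{def:MW}
The value of a tree $\ct$ with leaf set $V$ is
\[
\rev(\ct)=\sum_{i<j}w_{ij}\,(n-|\ct(i,j)|)=nW-\cost(\ct).
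\]
\end{definition}

Let $\OPT$ be the largest value, attained by a tree $\ct^*$. Refining a tree
can only shrink the clusters $\ct(i,j)$, so we take $\ct^*$ to be binary.

An \emph{ordering} $\pi$ of a set of points assigns them the positions
$1,2,\dots$. Its \emph{length} is
\[
\len(\pi)=\sum_{i<j}w_{ij}\,|\pi(i)-\pi(j)|,
\]
where the sum is over the pairs in that set.

\medskip
\noindent\textsc{Max-Uncut Bisection}:
A \emph{bisection} is a partition $(L,R)$ of $V$ into sets of sizes
$\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Let $\MUB$ be the maximum of
$w(L)+w(R)$ over all bisections. A $\rho$-approximation returns a bisection
with $w(L)+w(R)\ge\rho\,\MUB$. The factor $\rho=0.8776$ is achievable in
polynomial time~\cite{ABG16,WDX15}; we use this only to quote numerical
ratios. If the guarantee of the black box holds in expectation, so do ours.

\begin{algorithm}[ht]
\caption{\textsc{Average-Linkage}}\label{alg:al}
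\begin{algorithmic}[1]
\State Make every point a cluster.
\State Until one cluster remains, merge two clusters $A,B$ with the largest
$w(A,B)/(|A||B|)$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{The bisection algorithm of~\cite{ACE19}}\label{alg:bis}
\begin{algorithmic}[1]
\State Obtain $(L,R)$ from a $\rho$-approximation for
\textsc{Max-Uncut Bisection}.
\State Run Algorithm~\ref{alg:al} on $L$ and on $R$, and join the two trees
under a new root.
\end{algorithmic}
\end{algorithm}

We denote by $\ALG_1$ and $\ALG_2$ the values of the trees that the two
algorithms build on $V$.

\section{0.4246 approximation by counting}\label{sec:main}

\begin{theorem}\label{thm:main}
For every instance and every $\rho\in(0,1]$:
\begin{enumerate}
\item[(a)] $\max(\ALG_1,\ALG_2)\ge\left(1-\frac2n\right)\xi(\rho)\,\OPT$.
\item[(b)] $\ALG_2\ge\left(1-\frac2n\right)\frac{2\rho}3\,\OPT$. In
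particular, if $\rho\ge1/2$, then Algorithm~\ref{alg:bis} alone achieves
$\left(1-\frac2n\right)\xi(\rho)\,\OPT$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark:}
Part~(b) contains Theorem~3.1 of~\cite{ACE19} for every $\rho$ at which that
statement is true (see Section~\ref{sec:limits}), including $\rho=0.8776$.

\subsection{Overview of the proof}

\paragraph{Step 1:} The two algorithms earn at least about $\frac13nW$ and
$\frac23\rho n\,\MUB$ respectively. This step is shared
with~\cite{ACE19,AAV20}, and it reduces the theorem to bounding $\OPT$ in
terms of $W$ and $\MUB$.

\paragraph{Step 2:} A short ordering yields a good bisection
(Lemma~\ref{lem:arcs}). Any leaf order of $\ct^*$ has length at most
$\cost(\ct^*)$, and this proves~(a).

\paragraph{Step 3:} Taking the better of two concatenations at each node
halves that bound (Lemma~\ref{lem:concat}), and this proves~(b).

\subsection{Proof of Theorem~\ref{thm:main}}

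We begin with the known bound for \textsc{Average-Linkage}. The charging
argument is essentially that of~\cite{MW17} and is included for completeness.

\begin{fact}[\cite{MW17}]\label{fact:al}
On a set $S$ of $m$ points, viewed as an instance of its own,
\textsc{Average-Linkage} has value at least $\frac13(m-2)\,w(S)$.
\end{fact}

\begin{proof}
Merging $A$ and $B$ earns $|C|\,w(A,B)$ for each other current cluster $C$.
By the greedy choice,
\[
3|C|\,w(A,B)\ \ge\ |C|\,w(A,B)+|B|\,w(A,C)+|A|\,w(B,C)
=\sum_{a\in A,\,b\in B,\,c\in C}(w_{ab}+w_{ac}+w_{bc}).
\]
Sum over all merges and all $C$. Every triple of points appears on the right
exactly once, at the first merge that unites two of its points, and every pair
lies in $m-2$ triples.
\end{proof}

\begin{proposition}\label{prop:alg}
$\ALG_1\ge\frac13(n-2)\,W$ and $\ALG_2\ge\frac{2\rho}3(n-2)\,\MUB$.
\end{proposition}

\begin{proof}
The first bound is Fact~\ref{fact:al}. For the second, let $S\in\{L,R\}$ have
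$m\le(n+1)/2$ points. The pairs inside $S$ earn $(n-m)\,w(S)$ from the points
outside $S$, and at least $\frac13(m-2)\,w(S)$ more by Fact~\ref{fact:al}. The
sum is $\frac13(3n-2m-2)\,w(S)\ge\frac23(n-2)\,w(S)$. Now add the two sides
and use $w(L)+w(R)\ge\rho\,\MUB$.
\end{proof}

\begin{lemma}\label{lem:arcs}
Every ordering $\pi$ of $V$ satisfies $n\,(W-\MUB)\le2\len(\pi)$.
\end{lemma}

\begin{proof}
Write the points around a circle in the order $\pi$. Each of the $n$ arcs of
$\lfloor n/2\rfloor$ consecutive points is one side of a bisection, so it cuts
weight at least $W-\MUB$. Each gap between neighboring points is a boundary of
two arcs. An arc that separates $i$ from $j$ has a boundary in one of the
$|\pi(i)-\pi(j)|$ gaps between them in $\pi$, so there are at most
$2|\pi(i)-\pi(j)|$ such arcs. Hence the $n$ cuts have total weight at most
$2\len(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
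Draw $\ct^*$ in the plane in any way, and let $\pi$ list its leaves from left
to right. Every cluster is an interval, so $|\pi(i)-\pi(j)|\le|\ct^*(i,j)|$
and $\len(\pi)\le\cost(\ct^*)=nW-\OPT$. Lemma~\ref{lem:arcs} then rearranges
to the first inequality below, and Proposition~\ref{prop:alg} gives the
second:
\[
\OPT\ \le\ \frac n2\,(W+\MUB)
\ \le\ \frac n{n-2}\left(\frac32\,\ALG_1+\frac3{4\rho}\,\ALG_2\right).
\]
Since $\frac32+\frac3{4\rho}=1/\xi(\rho)$, the claim follows.
\end{proof}

To do without Algorithm~\ref{alg:al} on the whole input, we choose the drawing
with slightly more care.

\begin{lemma}\label{lem:concat}
The leaves of every binary tree $\ct$ have an ordering $\pi$ with
$2\len(\pi)\le\cost(\ct)$.
\end{lemma}

\begin{proof}
For a single leaf both sides are $0$. Otherwise, let $A$ and $B$ be the
orderings that induction provides for the subtrees $\ct_A$ and $\ct_B$ of the
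root. The $p$-th point of $A$ and the $q$-th point of $B$ are at distance
$|A|+q-p$ in the concatenation $AB$, and at distance $|B|+p-q$ in $BA$. These
add up to $|A|+|B|$, while distances inside $A$ and inside $B$ are unchanged.
Therefore
\begin{align*}
\len(AB)+\len(BA)&=2\len(A)+2\len(B)+(|A|+|B|)\,w(A,B)\\
&\le\cost(\ct_A)+\cost(\ct_B)+(|A|+|B|)\,w(A,B)=\cost(\ct).
\end{align*}
Let $\pi$ be whichever of $AB$ and $BA$ has the smaller length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Lemmas~\ref{lem:arcs} and~\ref{lem:concat} give
$n(W-\MUB)\le\cost(\ct^*)=nW-\OPT$, that is,
\[
\OPT\le n\,\MUB .
\]
By Proposition~\ref{prop:alg},
$\ALG_2\ge\left(1-\frac2n\right)\frac{2\rho}3\,\OPT$. Finally,
$2\rho/3\ge\xi(\rho)$ exactly when $\rho\ge1/2$.
\end{proof}

\noindent{\bf Remark:}
The figure $.4246$ for Algorithm~\ref{alg:bis} needs only the two lemmas, and
nothing about \textsc{Average-Linkage}. The top split by itself earns at least
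$\lfloor n/2\rfloor\rho\,\MUB\ge(1-\frac1n)\frac\rho2\,\OPT$
(compare~\cite[Theorem~3.1]{AAV20}), and $\rho/2=.4388$ at $\rho=0.8776$.

\section{Limits of the Guarantee}\label{sec:limits}

This section is not used above. It shows that the condition $\rho\ge1/2$ in
Theorem~\ref{thm:main}(b) is forced by the algorithm.

\begin{theorem}\label{thm:tight}
For every $\rho\in(0,1]$ there are arbitrarily large instances, each with a
$\rho$-approximate bisection, on which Algorithm~\ref{alg:bis} using that
bisection has $\ALG_2\le(2\rho/3+o(1))\,\OPT$. Hence, for $\rho<1/2$,
Algorithm~\ref{alg:bis} alone does not guarantee the ratio $\xi(\rho)-o(1)$.
\end{theorem}

\begin{proof}
Let $L$ and $R$ be two copies of a grid with $k^2$ rows and $k$ columns, so
$n=2k^3$. Within a grid, give weight $1$ to pairs in a common column and
weight $2$ to pairs in a common row; this is the instance of~\cite{CCN19}, up
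to the choice of the row weight. The row pairs weigh $O(k^4)$ in total, and
$U:=w(L)+w(R)=k^5+O(k^4)$. Give weight $(1/\rho-1)U/k^3$ to each pair formed
by a point of $L$ and its copy in $R$, and weight $0$ to all remaining pairs.
Then $U=\rho W\ge\rho\,\MUB$, so the black box may return $(L,R)$.

\begin{itemize}
\item \emph{The optimum.} Take a tree in which each column together with its
copy is a cluster. These clusters have $2k^2$ points and contain all the
weight except that of the row pairs. So
\[
\OPT\ge(n-2k^2)\,(W-O(k^4))=(2/\rho-o(1))\,k^8 .
\]

\item \emph{The algorithm.} Consider \textsc{Average-Linkage} on one grid.
While every cluster lies within a row, two clusters in the same row have
average similarity $2$, and two in different rows have average similarity at
most $1$. So all rows are completed first, and the remaining merges form a
binary tree on the rows.

Inside the grid, the row pairs earn $O(k^7)$. A column pair earns $1$ for each
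point outside its smallest cluster, and such a point lies in a third row.
Among any three rows, exactly two are united first, and their $k$ column pairs
earn $k$ each from the third. So the column pairs earn
$k^2\binom{k^2}{3}\le k^8/6$. Adding both grids and the top split,
\[
\ALG_2\le 2\cdot\frac{k^8}6+O(k^7)+k^3U=\left(\frac43+o(1)\right)k^8 .
\]
\end{itemize}
The quotient of the two bounds tends to $2\rho/3$ as $k\to\infty$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The constant $\frac{4\rho}{3(2\rho+1)}$ of Ahmadian et al.\ comes from the
inequality $\OPT\le\frac n2(W+\MUB)$, which follows by counting arcs in an
arbitrary drawing of an optimal tree. Choosing the better of two
concatenations at each node sharpens it to the inequality $\OPT\le n\,\MUB$ of
Alon, Azar and Vainstein. The resulting ratio $2\rho/3$ is exact for the
bisection algorithm when nothing but $\rho$ is known about the black box.

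\end{document}
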